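\documentclass[11pt]{article}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\pr}{\mathsf{Pr}}
\DeclareMathOperator*{\ex}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dpm}{\{1,-1\}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\epsilon}{\varepsilon}

\title{Almost Optimal Explicit Johnson-Lindenstrauss Transformations\\ from a Moment Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meka, and independently Kane and Nelson, showed that a Johnson-Lindenstrauss map from $\reals^n$ to $O(\log(1/\delta)/\epsilon^2)$ dimensions, with distortion $\epsilon$ and error probability $\delta$, can be generated explicitly from $O(\log(n/\delta)\cdot\log(\log(n/\delta)/\epsilon))$ random bits. Their proofs rely either on the Hanson-Wright inequality, or on the Khintchine inequality together with samplers and a limited-independence Johnson-Lindenstrauss lemma. We give a short proof that needs none of these. We keep Kane and Nelson's idea of multiplying sign matrices, choose every factor by the same rule, and analyze the product with a three-term recurrence for moments, Markov's inequality and a union bound. The proof gives their slightly sharper seed-length.
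\end{abstract}

\section{Introduction}

The Johnson-Lindenstrauss (JL) lemma \cite{JL84} says that a random linear map into few dimensions is likely to preserve the length of any fixed vector. Achlioptas \cite{Ach03} showed that a matrix of random signs will do.\footnote{We write $\log x$ for $\max(1,\log_2 x)$, so that the bounds remain meaningful when $\delta$ is close to $1$. The letter $C$ stands for an absolute constant, $\|\cdot\|$ is the Euclidean norm, and $\in_u$ indicates a uniform choice.}

\begin{theorem}[Achlioptas]\label{th:jl}
Let $0<\epsilon,\delta<1$ and $s\ge C\log(1/\delta)/\epsilon^2$. For every unit vector $w\in\reals^n$,
\[ \pr_{X\in_u\dpm^{s\times n}}\big[\,\big|\,\|Xw\|^2/s-1\,\big|>\epsilon\,\big]\le\delta. \]
\end{theorem}

This matrix takes $sn$ random bits. A streaming algorithm has to store those bits and a derandomized algorithm has to enumerate them, so one would like to produce the matrix from a short seed. Call a generator \emph{explicit} if it computes the matrix from the seed in time $\poly(n,s)$. Our purpose is to give a simpler proof of the following theorem.

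\begin{theorem}[\cite{Mek10,KN10}]\label{th:main}
For all $n\ge1$ and $0<\epsilon,\delta<1$ there is an explicit generator $G:\zo^r\to\reals^{s\times n}$, with $s\le C\log(1/\delta)/\epsilon^2$, such that every unit vector $w\in\reals^n$ satisfies
\[ \pr_{y\in_u\zo^r}\big[\,\big|\,\|G(y)w\|^2-1\,\big|>\epsilon\,\big]\le\delta. \]
Its seed-length is
\[ r=O\left(\log n+\log(1/\delta)\cdot\log\frac{\log(1/\delta)}{\epsilon}\right). \]
\end{theorem}

In particular $r=O(\log(n/\delta)\cdot\log(\log(n/\delta)/\epsilon))$, which is the main theorem of Meka \cite{Mek10}. The bound displayed above is that of Kane and Nelson \cite{KN10}.

The proof is self-contained. It does not assume even Theorem~\ref{th:jl}, which comes out as a special case of Lemma~\ref{lm:step}. Meka also observes, outside the statement of his theorem, that entries can be computed in small space and that the map can be applied quickly. We return to both points after the proof.

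\subsection{Related Work}

Alon, Matias and Szegedy \cite{AMS99} used $4$-wise independent signs to reach dimension $O(1/(\epsilon^2\delta))$. Clarkson and Woodruff \cite{CW09} reached dimension $O(\log(1/\delta)/\epsilon^2)$ with $O(\log(1/\delta))$-wise independent signs, at a cost of $O(\log n\log(1/\delta))$ bits.

Meka \cite{Mek10} repeatedly flattens the vector with a randomized Hadamard transform, following Ailon and Chazelle \cite{AC09}, and selects coordinates with a sampler. The flattening is analyzed by the Khintchine inequality, and a last step invokes the theorem of Clarkson and Woodruff.

The simplest earlier proof we know is that of Kane and Nelson \cite{KN10}. It also appears in the merged paper \cite{KMN11}, along with a corrected version of the sampler argument. They multiply sign matrices whose independence increases as the dimension falls. \emph{This idea is theirs, and our generator is a version of theirs with different parameters.} Our proof is simpler in two respects.

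First, they bound the moments of each factor by writing the distortion as a quadratic form, computing its Frobenius and operator norms, and invoking the Hanson-Wright inequality \cite{HW71}. That inequality carries the analytic weight of their argument. Its usual modern proofs go through decoupling and Gaussian or Khintchine estimates \cite{RV13,CJN18}; see also \cite{DGO18}. We replace the whole step, including the proof of the inequality, by the single calculation~\eqref{eq:rec}. Second, they divide $\epsilon$ and $\delta$ by the number of rounds, stop at an intermediate dimension, and then run a separate optimal embedding. We index the factors from the output end and let their distortions form a geometric series. One formula and one estimate then cover all the factors, the optimal one included.

The tail bound in Lemma~\ref{lm:step} is known up to its constant \cite{KN10}, and our derivation has classical roots. Lemma~\ref{lm:parts} is a one-sided analogue, for signs, of Gaussian integration by parts. With equality, \eqref{eq:rec} is the familiar recurrence for the central moments of $\chi^2_m/m$. Positivity of coefficients underlies Achlioptas's comparison of signs with Gaussians \cite{Ach03}, and Skorski and Temperoni \cite{ST23} obtain a sharp comparison of central moments through Schur-concavity. Bounding the fluctuation of a quantity in terms of the quantity itself is a standard device, used for example by Chatterjee \cite{Cha07} and in \cite{CJN18}.

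\subsection{Outline of Construction}

Let $A$ be a normalized sign matrix with $m$ rows, and let $Y=\|Aw\|^2-1$. Differentiating with respect to each sign bounds the $p$-th moment of $Y$ by the two preceding moments. It follows that $4k$-wise independence gives error probability at most $(8k/(\epsilon^2m))^k$.

This probability is unchanged if we halve $k$ and square the ratio $\epsilon^2m/(8k)$. So a matrix with many rows needs little independence, and can afford many columns. We start from the matrix that produces the output, with $k\approx\log(1/\delta)$. We feed it from a larger matrix with half the independence, feed that one in the same way, and continue until we can afford $n$ columns. This takes $O(\log k)$ factors, and the $j$-th costs $O(k+2^{-j}k\log(k/\epsilon))$ bits, apart from $O(\log n)$ extra bits for the last.

\section{Preliminaries}

Random signs are \emph{$\ell$-wise independent} if every set of at most $\ell$ of them is uniformly distributed. We recall the standard construction (cf.~\cite{Jof74}).

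\begin{lemma}\label{lm:kwise}
One can generate $N$ signs that are $\ell$-wise independent from $O(\ell\log N)$ random bits, in time $\poly(N,\ell)$.
\end{lemma}
\begin{proof}
Construct the field with $2^{\lceil\log N\rceil}$ elements by exhaustive search for an irreducible polynomial. Evaluate a random polynomial of degree less than $\ell$ at $N$ distinct points of the field. By interpolation, any $\ell$ or fewer of the values are independent and uniform. Take the first bit of each value.
\end{proof}

The next observation takes the place of all concentration inequalities. Derivatives are formal: we do not reduce $x_i^2$ to $1$ before differentiating.

\begin{lemma}\label{lm:parts}
Let $f$ be a polynomial with nonnegative coefficients and let $x\in_u\dpm^N$. Then $\ex[f]\ge0$, and for every $i$,
\[ \ex[x_if]\le\ex[\partial f/\partial x_i]. \]
\end{lemma}
\begin{proof}
By linearity we may take $f$ to be a monomial. A monomial has mean $1$ if all its exponents are even, and mean $0$ otherwise. So all the means in question are nonnegative. Moreover $\ex[x_if]=0$ unless $x_i$ has an odd exponent $d$ in $f$ and all other exponents are even. In that case the inequality reads $1\le d$.
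\end{proof}

\section{Main Construction}

We begin with a single factor.

\begin{lemma}\label{lm:step}
Let $k\ge1$ be an integer and let $A=X/\sqrt m$, where the entries of $X\in\dpm^{m\times n}$ are $4k$-wise independent. For every $w\in\reals^n$ and $0<\epsilon\le1$,
\[ \pr\big[\,\big|\,\|Aw\|^2-\|w\|^2\,\big|>\epsilon\|w\|^2\,\big]\le\left(\frac{8k}{\epsilon^2m}\right)^k. \]
\end{lemma}
\begin{proof}
The case $w=0$ is trivial. By scaling, and by changing the signs of columns of $X$, we may assume that $\|w\|=1$ and that all $w_a\ge0$. Define the following polynomials in the entries $x_{ia}$ of $X$:
\[ S_i=\sum_b w_bx_{ib},\qquad S_{ia}=\sum_{b\ne a}w_bx_{ib},\qquad Y=\frac1m\sum_{i,a}w_ax_{ia}S_{ia}. \]
Their coefficients are nonnegative, and on signs we have $1+Y=\frac1m\sum_iS_i^2=\|Aw\|^2$. As $Y$ is quadratic, the moments $\mu_p=\ex[Y^p]$ with $p\le2k$ can be computed as if the signs were fully independent.

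Note that $S_{ia}$ does not involve $x_{ia}$, and that $\partial Y/\partial x_{ia}=2w_aS_{ia}/m$. Hence, for $2\le p\le2k$,
\begin{equation}\label{eq:rec}
\begin{aligned}
\mu_p=\frac1m\sum_{i,a}w_a\ex[x_{ia}S_{ia}Y^{p-1}]
&\le\frac{2(p-1)}{m^2}\sum_{i,a}w_a^2\ex[S_{ia}^2Y^{p-2}]\\
&\le\frac{2(p-1)}{m^2}\sum_{i}\ex[S_i^2Y^{p-2}]
=\frac{2(p-1)}{m}\,(\mu_{p-1}+\mu_{p-2}).
\end{aligned}
\end{equation}
The first inequality is Lemma~\ref{lm:parts}. The second holds because $(S_i^2-S_{ia}^2)Y^{p-2}$ has nonnegative coefficients and $\sum_aw_a^2=1$.

Put $\eta=\sqrt{8k/m}$. If $\eta>1$ there is nothing to prove. Otherwise, starting from $\mu_0=1$ and $\mu_1=0$, induction gives
\[ \mu_p\le\tfrac12\eta^2(\eta^{p-1}+\eta^{p-2})\le\eta^p\qquad(2\le p\le2k). \]
By Markov's inequality, $\pr[|Y|>\epsilon]\le\mu_{2k}/\epsilon^{2k}\le(\eta/\epsilon)^{2k}$.
\end{proof}

We can now define the generator. Let $k$ be the least power of two with $k\ge\log(1/\delta)$, and let $q=\lceil k/\epsilon^2\rceil$. For $j\ge0$ set
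\[ k_j=k/2^j,\qquad \epsilon_j=\epsilon/2^{j+2},\qquad m_j=512^{2^j}q. \]
Let $t\ge0$ be the first index with $k_t=1$ or $m_{t+1}\ge n$; thus $2^t\le k$. The output is
\[ G=A_0A_1\cdots A_t, \]
where $A_j$ is $m_j\times m_{j+1}$ for $j<t$, and $A_t$ is $m_t\times n$. The entries of $A_j$ are $4k_j$-wise independent signs divided by $\sqrt{m_j}$. Each factor is drawn by Lemma~\ref{lm:kwise} from its own part of the seed.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The matrix $G$ has $s=512q=O(\log(1/\delta)/\epsilon^2)$ rows. By the choice of $t$, no factor has a side longer than $\max(n,s)$. So $G$, which is an integer matrix times the fixed scalar $(m_0\cdots m_t)^{-1/2}$, is computable in time $\poly(n,s)$.

\emph{Error.} The factor $A_j$ is independent of the vector $A_{j+1}\cdots A_tw$ on which it acts. By Lemma~\ref{lm:step}, the probability that it changes the squared length of this vector by more than an $\epsilon_j$ fraction is at most
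\[ \left(\frac{8k_j}{\epsilon_j^2m_j}\right)^{k_j}\le\left(\frac{128\cdot2^j}{512^{2^j}}\right)^{k/2^j}\le4^{-k}, \]
since $128\cdot2^j\le128^{2^j}$. The probability that this happens for some $j$ is at most $(t+1)4^{-k}\le2^{-k}\le\delta$. If it happens for no $j$, then $\sum_j\epsilon_j\le\epsilon/2$ gives
\[ 1-\epsilon/2\le\prod_j(1-\epsilon_j)\le\|Gw\|^2\le\prod_j(1+\epsilon_j)\le e^{\epsilon/2}\le1+\epsilon. \]

\emph{Seed-length.} The factor $A_j$ has at most $m_{j+1}\le m_j^2$ columns, and so takes $O(k_j\log m_j)$ bits. The only possible exception is $A_t$ when $k_t=1$, which takes $O(\log n)$ bits more. Finally,
\[ \sum_{j=0}^tk_j\log m_j=\sum_{j=0}^t\big(9k+2^{-j}k\log q\big)\le9k(t+1)+2k\log q=O(k\log(k/\epsilon)). \]
Since $k\le2\log(1/\delta)$, this is the stated bound.
\end{proof}

We close with the two computational properties noted in \cite{Mek10}. Neither is needed for Theorem~\ref{th:main}. For both, fix $\epsilon$ and a constant $c$, and suppose that $\delta\ge n^{-c}$ and $n$ is large.

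\paragraph{Entries in small space.}
Up to the fixed scalar, an entry of $G$ is a sum of $m_1\cdots m_t\le q^tn^2=n^{2+o(1)}$ products of signs, one for each choice of intermediate indices. Each sign comes from evaluating a polynomial over a field of size $\poly(n)$. With the fields fixed in advance and read access to the seed, the sum takes time $n^{2+o(1)}$ and workspace $O(\log n)$.

\paragraph{Fast multiplication.}
Our factors are dense. To multiply in time $O(n\log n)$, one can first apply a single Hadamard step of the kind used in \cite{AC09,Mek10}. Pad $n$ to a power of two, let $m=\lceil n^{1/3}\rceil$, and fix an integer $\ell>3c$. Let $H\in\dpm^{n\times n}$ be the Walsh-Hadamard matrix and let $D$ be diagonal with $4\ell$-wise independent signs. Independently of $D$, choose $2\ell$-wise independent uniform indices $u_1,\dots,u_m\in[n]$, as the field values in Lemma~\ref{lm:kwise}. Define $(Fw)_i=(HDw)_{u_i}/\sqrt m$. This map takes $O(\log n)$ random bits and $O(n\log n)$ time.

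For a unit vector $w$ we have $\|Fw\|^2-1=\frac1m\sum_iZ_i$, where $Z_i=(HDw)_{u_i}^2-1$. Given $D$, the $Z_i$ are $2\ell$-wise independent and have mean zero. So only $O(m^\ell)$ terms in the expansion of $\ex[(\sum_iZ_i)^{2\ell}]$ are nonzero. By H\"older's inequality each is at most $\ex[Z_1^{2\ell}]$, which is $O(1)$ by conditioning on $u_1$ and using \eqref{eq:rec} for a matrix with one row. By Markov's inequality, $F$ has distortion more than $\epsilon/3$ with probability $O(m^{-\ell})\le\delta/2$. Now follow $F$ by the generator of Theorem~\ref{th:main} for dimension $m$, distortion $\epsilon/3$ and error $\delta/2$, which can be applied in time $n^{2/3+o(1)}$. The composition has the guarantees of Theorem~\ref{th:main} and runs in time $O(n\log n)$.

\end{document}
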